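# Absolute continuity of the roots of a polynomial, by Rolle's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parusiński and Rainer proved that the continuous roots of a monic complex polynomial with sufficiently smooth coefficients lie in $W^{1,q}$ for some $q>1$, with uniform bounds. We give a proof of about one page, based on Rolle's theorem and the chain rule. A second short argument, independent of the first, gives the optimal version of the theorem together with the weak $L^{n/(n-1)}$ endpoint estimate, which they posed as an open problem.

## 1. Introduction

Let $I\subset\mathbb R$ be a compact interval and let
$$P(t,z)=z^n+a_1(t)z^{n-1}+\dots+a_n(t),\qquad a_j:I\to\mathbb C .$$
A *continuous root* of $P$ is a continuous function $\lambda:I\to\mathbb C$ with $P(t,\lambda(t))=0$ for all $t$. We write $|E|$ for Lebesgue measure. For $f$ of class $C^k$ or $C^{k-1,1}$ we put $\|f\|_k=\max_{0\le l\le k}\|f^{(l)}\|_{L^\infty}$. The case $n=1$ is trivial, so we assume $n\ge2$.

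The following theorem answered a question of Spagnolo.

**Main Theorem of [PR16].** *There are $k=k(n)\in\mathbb N$ and $p=p(n)>1$ with the following properties.*

1. *If all $a_j\in C^k(I)$, then every continuous root lies in $W^{1,q}(I)$ for $1\le q<p$.*
2. *If the coefficients range over a bounded subset of $C^k(I)$, then the continuous roots form a bounded subset of $W^{1,q}(I)$ for each such $q$.*

### Previous results

Ghisi and Gobbino [GG] found the optimal regularity of radicals, the case $z^n=f(t)$. For general polynomials I know of three proofs.

- The original proof [PR16] uses Hironaka's resolution of singularities to obtain formulas for the roots, and then applies [GG].
- Colombini, Orrù and Pernazza [COP] prove, in a paper of 29 pages, that continuous roots are absolutely continuous when the coefficients are of class $C^{n^2!}$.
- Parusiński and Rainer [PR18] prove the best known result: coefficients in $C^{n-1,1}$ give uniform $W^{1,q}$ bounds for all $q<n/(n-1)$. Their proof is elementary but long. It combines [GG], higher order Glaeser inequalities, an induction through two successive splittings of $P$, and a specially constructed covering.

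The result of [PR18] fails for $q=n/(n-1)$, and also for coefficients in $C^{n-1,\alpha}$ with $\alpha<1$. Open Problem 2 of [PR18] asks whether $\lambda'$ lies in weak $L^{n/(n-1)}$, with an explicit bound. I know of no earlier solution. The recent paper [PR26] still states the result for $q<n/(n-1)$.

### What is new

The main contribution is the short proof, in Section 2, of the following statement.

**Theorem A.** *Let*
$$k=3n^2,\qquad p=1+\frac{(2/3)^{n-1}}{n-1}.$$
*If $a_j\in C^k(I)$ and $\|a_j\|_k\le M$ for all $j$, then every continuous root $\lambda$ is absolutely continuous, and*
$$\|\lambda\|_{W^{1,p}(I)}\le C(n,M,|I|).$$

By Hölder's inequality, Theorem A gives both parts of the Main Theorem.

The proof has two ideas. First, a steep line meets the graph of a real root only a bounded number of times, which bounds the variation of the root. Second, this bound applies to the cube roots of the real and imaginary parts of $\partial_z^jP(t,\lambda(t))$, and that forces $\lambda'\in L^p$.

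The proof uses no resolution of singularities, no splitting or induction on the degree, no Glaeser inequality, no covering argument and no earlier result on roots or radicals. Besides calculus and the theorem on symmetric polynomials, it needs one textbook fact [N, Ch. IX].

**Banach–Zarecki theorem.** *A continuous function $u:I\to\mathbb R$ of bounded variation that maps null sets to null sets is absolutely continuous.*

The variation of such a function equals $\int_I|u'|$.

The Main Theorem does not ask for optimal $k$ and $p$, but these also admit a short proof. Section 3, which is not needed for Theorem A, proves the following result. It contains the theorem of [PR18] and answers the open problem above.

**Theorem B.** *If all $a_j\in C^{n-1,1}(I)$, then every continuous root $\lambda$ is absolutely continuous, and*
$$\sup_{r>0}\ r\,\bigl|\{|\lambda'|>r\}\bigr|^{\frac{n-1}{n}}\le C(n)\,|I|^{-1/n}\max_{\substack{1\le j\le n\\ 0\le l\le n}}\bigl(|I|^l\,\|a_j^{(l)}\|_{L^\infty}\bigr)^{1/j}.$$

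### Credit for the ingredients

Bounding variation by counting preimages is Banach's indicatrix argument. Restricting a function with controlled derivatives to lines is a known way to study its zero set; see [Y] and [R]. Covering a zero set by regular zero sets of derivatives is also standard; see, for example, [M]. The passage to real parts through a polynomial of degree $n^2$ is classical, and as far as I recall a reduction of this kind also appears in [COP]. In Section 3, Lemma 3 is a form of the theorem of [GG], which we reprove. The idea of rescaling and then splitting $P$ is taken from [PR16, PR18].

## 2. Proof of Theorem A

We use Cauchy's bound: if the coefficients of a monic polynomial have modulus at most $B$, then its roots have modulus at most $1+B$.

**Lemma 1.** *Let $F(t,x)=x^N+b_1(t)x^{N-1}+\dots+b_N(t)$, where the $b_j\in C^N(I)$ are real-valued and $\|b_j\|_N\le B$. Then every real-valued continuous root $u$ of $F$ is absolutely continuous, and*
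$$\int_I|u'|\le C(N,B,|I|).$$

*Proof. Bounded variation.* We have $|u|\le R:=1+B$. For $L\ge1$ and $c\in\mathbb R$, consider $\varphi(t)=F(t,Lt+c)$ on the interval $\{t\in I:|Lt+c|\le R\}$. On this interval
$$\varphi^{(N)}(t)=N!\,L^N+\sum_{l<N}\binom Nl L^l\,(\partial_x^l\partial_t^{N-l}F)(t,Lt+c)\ \ge\ L^N-C_0L^{N-1},$$
where $C_0\ge0$ depends only on $N$ and $B$. Fix $L=C_0+1$. Then $\varphi^{(N)}>0$, so $\varphi$ has at most $N$ zeros by Rolle's theorem. Every solution of $u(t)=Lt+c$ is such a zero. Therefore
$$v(t):=u(t)-Lt\quad\text{takes each value at most $N$ times.}$$

Let $t_0<\dots<t_m$ be points of $I$. Every number strictly between $v(t_{l-1})$ and $v(t_l)$ is a value of $v$ on $(t_{l-1},t_l)$. So these $m$ open intervals of values cover each point of $v(I)$ at most $N$ times, and
$$\sum_{l=1}^m|v(t_l)-v(t_{l-1})|\le N\,|v(I)|\le N(2R+L|I|).$$
Hence the variation of $u$ is at most $N(2R+L|I|)+L|I|$.

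*Null sets.* Since $F(t,u(t))=0$ and $\partial_x^NF=N!$, the sets
$$E_l=\{t\in I:\ \partial_x^{l-1}F(t,u(t))=0,\ \ \partial_x^{l}F(t,u(t))\ne0\},\qquad 1\le l\le N,$$
cover $I$. Apply the implicit function theorem to $\partial_x^{l-1}F$. Since $u$ is continuous, each point of $E_l$ interior to $I$ has a neighbourhood $U$ such that $u$ agrees on $E_l\cap U$ with a $C^1$ function on $U$. Countably many such sets $E_l\cap U$ cover the interior of $I$. As $C^1$ functions map null sets to null sets, so does $u$. The Banach–Zarecki theorem completes the proof. ∎

*Proof of Theorem A.* All constants depend only on $n$, $M$ and $|I|$. We have $|\lambda|\le1+M$. Put
$$g_j(t)=(\partial_z^jP)(t,\lambda(t)),\qquad 0\le j\le n,$$
so that
$$g_0=0,\qquad g_{n-1}=n!\,\lambda+(n-1)!\,a_1,\qquad g_n=n!.$$

**Step 1: cube roots.** Write $g_j=u_j^3+\mathrm i\,v_j^3$ with $u_j$ and $v_j$ real and continuous. Fix $j<n$. For each $t$, let $z_1,\dots,z_n$ be the roots of $P(t,\cdot)$ in any order. Put $w_\alpha=(\partial_z^jP)(t,z_\alpha)$ and
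$$F(t,x)=\prod_{\alpha,\beta=1}^n\Bigl(x^3-\frac{w_\alpha+\overline{w_\beta}}2\Bigr).$$
This polynomial is monic of degree $3n^2=k$. Its coefficients are real, because conjugation exchanges the factors $(\alpha,\beta)$ and $(\beta,\alpha)$. They are polynomials in the $z_\alpha$ and the $\overline{z_\beta}$, symmetric in each of these two families separately. Hence they are universal polynomials in $a_1(t),\dots,a_n(t)$ and their conjugates, and so they are bounded in $C^k(I)$ by a constant.

The factors with $\alpha=\beta$ show that $u_j$ is a root of $F$. Thus Lemma 1 applies to $u_j$. After replacing $w_\alpha$ by $-\mathrm i w_\alpha$, it also applies to $v_j$. So $g_j$ is absolutely continuous, and almost everywhere
$$|g_j'|\le H\,|g_j|^{2/3},\qquad\text{where }\ H:=3\sum_{l<n}\bigl(|u_l'|+|v_l'|\bigr)\ \text{ satisfies }\ \int_IH\le C. \tag{1}$$
Taking $j=n-1$ shows that $\lambda$ is absolutely continuous and $\int_I|\lambda'|\le C$.

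**Step 2: the chain rule.** For $0\le j<n$ and almost every $t$,
$$g_j'=g_{j+1}\,\lambda'+(\partial_t\partial_z^jP)(t,\lambda).$$
The last term is bounded in modulus by a constant $A\ge1$. By (1),
$$|\lambda'|\,|g_{j+1}|\le A+H\,|g_j|^{2/3}\qquad(0\le j<n). \tag{2}$$
We claim that wherever the inequalities (2) hold,
$$|\lambda'|^p\le A^{p-1}\bigl(|\lambda'|+H\bigr). \tag{3}$$

This is clear if $|\lambda'|\le A$. Otherwise put $y=A/|\lambda'|<1$ and $K=1+H/|\lambda'|\ge1$. Then (2) reads
$$|g_{j+1}|\le y+(K-1)\,|g_j|^{2/3}.$$
Since $g_0=0$, we get $|g_1|\le y$. In general $|g_{j+1}|\le K\max\{y,|g_j|^{2/3}\}$, so induction on $j$ gives
$$|g_{j+1}|\le K^j\,y^{(2/3)^j}\qquad(0\le j<n).$$
For $j=n-1$ this says $n!\le(Ky^{p-1})^{n-1}$. Hence $Ky^{p-1}\ge1$, which is (3).

Integrating (3) and using Step 1 gives $\int_I|\lambda'|^p\le C$. ∎

This completes the proof of the Main Theorem.

**Remark 1.** The exponent $3$ can be replaced by any odd $m\ge3$, with $2/3$ replaced by $1-1/m$. The same proof then gives
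$$k=mn^2,\qquad p=1+\frac{(1-1/m)^{n-1}}{n-1}.$$
For $C^\infty$ coefficients, letting $m\to\infty$ already yields the optimal range $q<n/(n-1)$.

**Remark 2.** Suppose that $\lambda$ is defined and continuous only on an open subset $\Omega\subset I$. The preimage count in Lemma 1 is unchanged, and it bounds the sum of the increments over any non-overlapping compact intervals in $\Omega$. So $\lambda$ is locally absolutely continuous, with the same bound on $\int_\Omega|\lambda'|^p$. Applying this on lines parallel to the axes and using Fubini's theorem gives the Multiparameter Theorem of [PR16].

## 3. The sharp result: proof of Theorem B

We need three short lemmas.

**Lemma 2.** *Let $E\subset[0,1]$ and $\psi:[0,1]\to[0,\infty)$ be measurable. Suppose that each point of $E$ has a neighbourhood $J$ in $[0,1]$ that is an interval and satisfies $|E\cap J|\le\int_J\psi$. Then $|E|\le2\int_0^1\psi$.*

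*Proof.* Cover a compact subset of $E$ by a minimal finite family of such intervals. Among three intervals with a common point, one lies in the union of the other two. So no point is covered three times, and the compact set has measure at most $2\int_0^1\psi$. Conclude by inner regularity. ∎

**Lemma 3** (cf. [GG]). *Let $d\ge2$, and let $f\in C^{d-1,1}([0,1],\mathbb C)$ satisfy $\|f\|_d\le1$. For $r>0$, the set $E=\{|f'|>r|f|^{1-1/d}\}$ has measure at most $C(d)\,r^{-d/(d-1)}$.*

*Proof.* The set $E$ lies in the union of the corresponding sets for $\operatorname{Re}f$ and $\operatorname{Im}f$, with $r/2$ in place of $r$. So we may assume that $f$ is real. Fix $t\in E$ and put
$$\sigma=\max_{1\le l<d}|f^{(l)}(t)|^{1/(d-l)}\in(0,1],\qquad J=[0,1]\cap[t-\sigma/2,\,t+\sigma/2].$$
Then $|J|\ge\sigma/2$. For $x\in J$ and $1\le l<d$, Taylor's formula gives
$$|f^{(l)}(x)-f^{(l)}(t)|\le(e^{1/2}-1)\,\sigma^{d-l}<\sigma^{d-l}.$$
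Thus $|f'|\le2\sigma^{d-1}$ on $J$, and a derivative $f^{(l)}$ that realizes the maximum $\sigma$ has no zero on $J$. By Rolle's theorem, $w=|f|^{1/d}$ takes each value at most $2d$ times on $J$.

On $E\cap J$ we have $w\le2\sigma r^{-1/(d-1)}$. Removing the finitely many zeros of $f$ from $E\cap J$ leaves a relatively open subset of $J$, on which $w$ is $C^1$ and $|w'|>r/d$. On each component $w$ is monotone, and the images of the components cover each point at most $2d$ times. Therefore
$$\frac rd\,|E\cap J|\le\int_{E\cap J}|w'|\le2d\cdot2\sigma r^{-1/(d-1)}.$$
So $|E\cap J|\le8d^2r^{-d/(d-1)}|J|$. Apply Lemma 2 with $\psi$ constant. ∎

For $b\in\mathbb C^n$, write $P_b(z)=z^n+\sum_j b_jz^{n-j}$ and $|b|=\max_j|b_j|$. Let
$$\Sigma=\{b\in\mathbb C^n:\ b_1=0,\ |b|=1\}.$$

**Lemma 4** (the standard splitting lemma). *There is $\eta=\eta(n)\in(0,1/2)$ with the following property. On each ball $\{|b-b^*|<\eta\}$ with $b^*\in\Sigma$ there is a factorization $P_b=Q_bR_b$ into coprime monic polynomials of positive degrees. Their coefficients are holomorphic in $b$, with all derivatives of order at most $n$ bounded by $C(n)$.*

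*Proof.* The roots of $P_{b^*}$ sum to zero and are not all zero, so they are not all equal. Hence $P_{b^*}=QR$ with $Q,R$ monic, coprime and of positive degrees. The differential of multiplication at $(Q,R)$ is
$$(\dot Q,\dot R)\mapsto\dot QR+Q\dot R,\qquad \deg\dot Q<\deg Q,\quad\deg\dot R<\deg R.$$
It is injective by coprimality, hence bijective. The inverse function theorem gives a holomorphic factorization near $b^*$. On a smaller neighbourhood the factors remain coprime and the derivatives are bounded. Compactness of $\Sigma$ makes the radius and the bounds uniform. ∎

*Proof of Theorem B.* We use induction on $n\ge2$. From now on constants depend only on $n$, and
$$p=\frac n{n-1},\qquad q=\frac{2n-1}{2n-3}.$$
Then $q>p$, and $q<m/(m-1)$ whenever $2\le m<n$.

Rescaling $t$ and $z$ reduces the theorem to the case $I=[0,1]$ and $\|a_j\|_n\le1$, where the required bound is $|\{|\lambda'|>r\}|\le Cr^{-p}$. Since $a_1'$ is bounded, we may replace $\lambda$ by $(\lambda+a_1/n)/C$ and assume in addition that $a_1=0$.

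Put $\rho=\max_j|a_j|^{1/j}\le1$ and $\Omega=\{\rho>0\}$. On $\Omega$, let $\Lambda(t)$ be the least number $\ge1$ such that
$$|a_j^{(l)}(t)|\le\Lambda(t)^l\rho(t)^{j-l}\qquad(1\le j\le n,\ \ 1\le l<n). \tag{4}$$
The function $\Lambda$ is continuous on $\Omega$.

**Step 1: $\Lambda$ lies in weak $L^p$.** Let $r\ge1$. Apply Lemma 3 to each $a_j^{(l)}$ with $0\le l\le n-2$, taking $d=n-l$. Since $d/(d-1)\ge p$, outside a set of measure at most $Cr^{-p}$ we have
$$|a_j^{(l+1)}|\le r\,|a_j^{(l)}|^{(n-l-1)/(n-l)}$$
for all these $j$ and $l$. By induction on $l$, and because $\rho\le1$, these inequalities imply
$$|a_j^{(l)}|\le r^l|a_j|^{1-l/n}\le r^l\rho^{\,j-jl/n}\le r^l\rho^{\,j-l}\qquad(1\le l<n).$$
Hence
$$|\{t\in\Omega:\Lambda(t)>r\}|\le Cr^{-p}. \tag{5}$$
For $0<r<1$ this bound is trivial.

**Step 2: a local $L^q$ bound.** Fix $\delta=\delta(n)>0$ with $e^\delta-1<\eta$. In particular $\delta<1/2$. Given $t\in\Omega$, put $h=\rho(t)/\Lambda(t)\le1$ and
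$$T=\{s\in[-\delta,\delta]:t+hs\in[0,1]\},\qquad J=t+hT.$$
Then $\delta\le|T|\le2\delta$, and $J$ is a neighbourhood of $t$ in $[0,1]$. For $s\in T$ define
$$b_j(s)=\frac{a_j(t+hs)}{\rho(t)^{j}},\qquad \mu(s)=\frac{\lambda(t+hs)}{\rho(t)}.$$
Then $\mu$ is a continuous root of $P_{b(s)}$, and $b(0)\in\Sigma$. By (4), $|b_j^{(l)}(0)|\le1$ for $l<n$. Also $|b_j^{(n)}|\le\rho(t)^{n-j}\Lambda(t)^{-n}\le1$ almost everywhere. Taylor's formula gives
$$|b_j^{(l)}(s)-b_j^{(l)}(0)|\le e^\delta-1<\eta<\tfrac12\qquad(s\in T,\ \ 0\le l<n). \tag{6}$$

By Lemma 4, $P_{b(s)}$ splits on $T$ into two coprime factors whose coefficients satisfy $\|\cdot\|_n\le C$. Since $T$ is connected, $\mu$ is a root of the same factor throughout $T$. Let $m<n$ be the degree of that factor.

If $m=1$, which always holds when $n=2$, then $\mu$ is Lipschitz with constant $C$. If $m\ge2$, the induction hypothesis shows that $\mu$ is absolutely continuous and bounds $\mu'$ in weak $L^{m/(m-1)}(T)$. In both cases $\int_T|\mu'|^q\le C$. Scaling back, $\lambda$ is absolutely continuous on $J$ and
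$$\int_J|\lambda'|^q\le C\,|J|\,\Lambda(t)^q. \tag{7}$$

We also have
$$J\subset\Omega\qquad\text{and}\qquad\Lambda(x)\ge2^{-n}\Lambda(t)\quad\text{for }x\in J. \tag{8}$$
Indeed, (6) with $l=0$ gives $\frac12\le\rho(x)/\rho(t)\le2$. If $\Lambda(t)=1$, there is nothing more to prove. Otherwise equality holds in (4) for some $j$ and $l$, which means $|b_j^{(l)}(0)|=1$. Then $|b_j^{(l)}|\ge\frac12$ on $T$ by (6), and so
$$\Lambda(x)^l\ge|a_j^{(l)}(x)|\,\rho(x)^{l-j}\ge\tfrac12\,\Lambda(t)^l\Bigl(\frac{\rho(x)}{\rho(t)}\Bigr)^{l-j}\ge2^{-n}\Lambda(t)^l.$$

**Step 3: summation.** Let $r>0$ and $E=\{x\in\Omega:|\lambda'(x)|>r\}$. Chebyshev's inequality, (7) and (8) give
$$|E\cap J|\le C\,|J|\min\{1,\Lambda(t)/r\}^q\le C\int_J\min\{1,\Lambda/r\}^q.$$
By Lemma 2 and (5),
$$|E|\le C\int_\Omega\min\{1,\Lambda/r\}^q
=Cq\int_0^1y^{q-1}\,|\{\Lambda>ry\}|\,dy
\le Cr^{-p}\int_0^1y^{q-p-1}\,dy.$$
The last integral is finite because $q>p$. Thus $|E|\le Cr^{-p}$, and in particular $\lambda'\in L^1(\Omega)$.

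Finally, $\lambda$ is continuous on $[0,1]$, locally absolutely continuous on $\Omega$, and zero outside $\Omega$. It follows that
$$|\lambda(y)-\lambda(x)|\le\int_{[x,y]\cap\Omega}|\lambda'|\qquad(x<y).$$
This is clear if $[x,y]\subset\Omega$. Otherwise, integrate from $x$ to the first point of $[x,y]\setminus\Omega$, and from the last such point to $y$. Hence $\lambda$ is absolutely continuous on $[0,1]$, with $\lambda'=0$ almost everywhere outside $\Omega$. The bound on $|E|$ is therefore the required estimate. ∎
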